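# A Short Proof of the Coding Theorem for Multilevel Compute-and-Forward, with a Necessary Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the coding theorem of Hern and Narayanan for a two-way relay channel in which each of $\ell$ signaling levels carries a coset of one binary linear code. We give a proof that consists of one conditional expectation, Markov's inequality and the law of large numbers. It works directly on the Gaussian channel, treats every $\ell$ at once, and produces one rate constraint for each nonzero subspace of $\mathbb F_2^\ell$. For $\ell\le2$, these are exactly the original constraints. For $\ell\ge3$, the original statement omits some subspaces, and we show that it is false: on an eight-point constellation it promises rates approaching $3/4$, although no linear code exceeds $5/8$. More generally, none of the omitted constraints can be dropped.

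## I. Introduction

In compute-and-forward, a relay recovers a linear combination of simultaneously transmitted codewords without having to recover the codewords themselves [2], [3]. The best combination depends on the channel gains, which the transmitters may not know. Hern and Narayanan [1] addressed this with multilevel coding (MLC). Since all levels at both transmitters use cosets of one binary code, the relay can decide how to combine the levels after it has learned the channel. Their main result [1, Theorem 1] gives an achievable rate for each such choice. Its proof uses joint typicality, sorts the error events by which rows of the message error are zero or equal, and reduces each class to a standard one by a change of basis. All our references to [1] are to the arXiv text.

The closest later work is that of Lim, Feng, Pastore, Nazer and Gastpar [4], [5], who treat linearly dependent competing codewords by a rank criterion. For finite output alphabets, the rate in our Theorem 1 is the special case of [5, Theorem 1] with $2\ell$ uniform binary users of equal rate. Pastore et al. [6] pass to continuous channels by discretization. We therefore claim no novelty for the rate formula. These papers also allow shaping and unequal rates, and their analysis rests on packing, covering and Markov lemmas for nested linear codes.

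In this paper, we give a direct proof. We add up the likelihood ratios of all message errors with a given column space, and observe that the conditional mean of each ratio factors over the channel uses. This removes the need for typical sets, pairwise independence lemmas, changes of basis and quantization of the output.

The individual tools are known. Random cosets are used as in Gallager [7, Section 6.2]. The truncated union bound is that of Polyanskiy, Poor and Verdú [8], combined with Markov's inequality as in [9]. Sorting competitors by the subgroup on which their difference is uniform is familiar from the theory of Abelian group codes [10]–[12].

The proof also shows that [1, Theorem 1] needs a correction. We prove that theorem exactly as stated for $\ell\le2$, which covers the QPSK rate curves in [1]. For every $\ell\ge3$ it is false as stated. We prove it with the missing constraints added, and we show that each of them is necessary. We are not aware of an earlier counterexample.

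Sections II and III recall the channel and the scheme. Section IV states the coding theorem, Section V gives the counterexamples, and Section VI concludes. The complete proof of the coding theorem is in the Appendix and depends only on the definitions.

Sequences are underlined, matrices are boldface, and sets are script letters. A superscript selects a level, and $[n]$ selects a channel use or a column. Addition in characteristic two is written $\oplus$, and logarithms are to base two.

## II. Problem Description

### A. Multiple Access Stage

Nodes A and B use a constellation $\mathcal Q\subset\mathbb C$ of size $2^\ell$ with a labeling $\mathcal M:\mathbb F_2^\ell\to\mathcal Q$. They encode their messages as binary $\ell\times N$ matrices $\mathbf X_A$ and $\mathbf X_B$ and send one column per channel use. The relay observes

$$
Y[n]=h_A\mathcal M(X_A[n])+h_B\mathcal M(X_B[n])+W[n],\qquad n=1,\dots,N. \tag{1}
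$$

The gains $h_A,h_B$ are known at the relay, and the noise is i.i.d. complex Gaussian with variance $\sigma^2>0$.

### B. Decoding Functions

The relay selects a function from the class

$$
\mathcal F=\{f(x_A,x_B)=\mathbf D_Ax_A\oplus\mathbf D_Bx_B \mid \mathbf D_A,\mathbf D_B\in\mathbb F_2^{\ell\times\ell}\text{ invertible}\}
$$

and attempts to recover $\mathbf X_f=\mathbf D_A\mathbf X_A\oplus\mathbf D_B\mathbf X_B$. We write $X[n]$ for the $n$th column of $\mathbf X_f$.

Without a time index, $(X,Y)$ refers to one use of (1) with independent uniform labels $X_A,X_B$ and $X=f(X_A,X_B)$. Thus $X$ is uniform on $\mathbb F_2^\ell$. The density $p(y|x)$ of $Y$ given $X=x$ is a finite Gaussian mixture, so it is positive everywhere.

## III. Coding Scheme

### A. Multilevel Encoder

The encoder is that of [1]. The messages are independent uniform matrices $\mathbf U_A,\mathbf U_B\in\mathbb F_2^{\ell\times K}$. A code is specified by a generator matrix $\mathbf G\in\mathbb F_2^{K\times N}$ and coset matrices $\mathbf\Lambda_A,\mathbf\Lambda_B\in\mathbb F_2^{\ell\times N}$, all known at the relay. The nodes form

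$$
\mathbf X_A=\mathbf U_A\mathbf G\oplus\mathbf\Lambda_A,\qquad \mathbf X_B=\mathbf U_B\mathbf G\oplus\mathbf\Lambda_B. \tag{2}
$$

A rate $R>0$ is *achievable* for $f$ if there is a sequence of such codes, with $\operatorname{rank}\mathbf G=K$, $N\to\infty$ and $K/N\to R$, for which some decoder recovers $\mathbf X_f$ with error probability tending to zero.

### B. Decoding at the Relay

By linearity, $\mathbf X_f$ belongs to the codebook

$$
\{\mathbf U\mathbf G\oplus\mathbf D_A\mathbf\Lambda_A\oplus\mathbf D_B\mathbf\Lambda_B\mid\mathbf U\in\mathbb F_2^{\ell\times K}\}.
$$

Every other member has the form $\mathbf X_f\oplus\mathbf E\mathbf G$ for a nonzero message error $\mathbf E\in\mathbb F_2^{\ell\times K}$. For achievability, we let the relay output a member $(x[1],\dots,x[N])$ that maximizes $\prod_n p(Y[n]\mid x[n])$.

## IV. Achievable Information Rates

### A. Achievable Rate for a Given Function

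For a subspace $\mathcal V\subseteq\mathbb F_2^\ell$, let $X\oplus\mathcal V$ denote the coset containing $X$, and put

$$
I_{\mathcal V}=I(Y;X\mid X\oplus\mathcal V)=\dim\mathcal V-H(X\mid Y,X\oplus\mathcal V). \tag{3}
$$

**Theorem 1.** Fix $\ell\ge1$, the channel (1) and $f\in\mathcal F$. Every positive rate

$$
R<R_f(h_A,h_B):=\min_{\mathcal V\ne\{0\}}\frac{I_{\mathcal V}}{\dim\mathcal V} \tag{4}
$$

is achievable, where the minimum is over the nonzero subspaces of $\mathbb F_2^\ell$. The $2\ell$ rows of $\mathbf X_A$ and $\mathbf X_B$ can be taken to use different cosets of the common linear code.

When $\ell=2$, the nonzero subspaces are $\mathbb F_2^2$, $\{00,10\}$, $\{00,01\}$ and $\{00,11\}$. Hence (4) reads

$$
R<\min\Big\{\tfrac12I(Y;X^1,X^2),\ I(Y;X^1|X^2),\ I(Y;X^2|X^1),\ I(Y;X^1,X^2|X^1\oplus X^2)\Big\},
$$

which is the bound of [1].

*Outline of the proof.* At most $2^{K\dim\mathcal V}$ message errors $\mathbf E$ have column space $\mathcal V$. For each of them, a random $\mathbf G$ makes the columns of $\mathbf E\mathbf G$ independent and uniform on $\mathcal V$. Given the transmitted and received words, the likelihood ratio of this competitor therefore has mean about $2^{-NI_{\mathcal V}}$, and Markov's inequality gives (4). The Appendix carries out this calculation.

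To compare with [1] for general $\ell$, let $\mathcal S_1,\dots,\mathcal S_p$ be disjoint nonempty subsets of $\{1,\dots,\ell\}$ with union $\mathcal S$. Let $Z_1,\dots,Z_p$ be independent fair bits, independent of $(X,Y)$. The assertion of [1, Theorem 1] is that $R$ is achievable whenever

$$
R<\min_{p,\,\mathcal S_1,\dots,\mathcal S_p}\frac1p\,I\Big(Y;\{X^k\}_{k\in\mathcal S}\ \Big|\ \{X^k\}_{k\notin\mathcal S},\ \{X^k\oplus Z_i\}_{i\le p,\,k\in\mathcal S_i}\Big). \tag{5}
$$

Call a nonzero subspace a *partition subspace* if it has a basis of vectors with disjoint supports.

**Lemma 1.** The right side of (5) is the minimum of $I_{\mathcal V}/\dim\mathcal V$ over the partition subspaces.

*Proof.* Let $\mathcal V$ be spanned by the indicator vectors $1_{\mathcal S_i}$, so that $\dim\mathcal V=p$. The conditioning variables in (5) are the coordinates of

$$
X'=X\oplus Z_11_{\mathcal S_1}\oplus\dots\oplus Z_p1_{\mathcal S_p}.
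$$

They include the coordinates of $X$ outside $\mathcal S$, so the mutual information equals $I(Y;X|X')$. The vector $X'$ determines the coset $X\oplus\mathcal V$. Given that coset, it is uniform on it and independent of $(X,Y)$. Hence $I(Y;X|X')=I_{\mathcal V}$. ∎

Theorem 1 thus proves the assertion of [1] whenever a partition subspace attains the minimum in (4). This is always so for $\ell\le2$. For $\ell\ge3$, the plane

$$
\{000,\,011,\,101,\,110\}, \tag{6}
$$

padded with zeros, is not a partition subspace, because any two of its nonzero vectors overlap.

This plane locates the gap in the proof in [1]. Distinct nonzero message error rows give pairwise independent codeword errors, but the argument needs them to be jointly independent. Three distinct rows $\underline e,\ \underline e',\ \underline e\oplus\underline e'$ violate this, since they confine every column of $\mathbf E\mathbf G$ to (6).

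The proof of Theorem 1 also applies to decode-and-forward. One takes $X=(X_A,X_B)$ and minimizes over the nonzero subspaces of $\mathbb F_2^{2\ell}$.

### B. Universally Achievable Rate

Following [1], a rate is *universally achievable* over $\mathcal H\subset\mathbb C^2$ if a single sequence of codes achieves it at every $(h_A,h_B)\in\mathcal H$, with $f$ allowed to depend on the gains.

**Theorem 2.** If $\mathcal H$ is finite, every positive rate

$$
R<\min_{(h_A,h_B)\in\mathcal H}\ \max_{f\in\mathcal F}\ R_f(h_A,h_B)
$$

is universally achievable.

*Proof.* Choose a maximizing $f$ for each pair of gains. The random code in the Appendix depends on neither the gains nor $f$, and the sum of its $|\mathcal H|$ failure probabilities has mean tending to zero. Select a code for which this sum is at most its mean. ∎

## V. Necessity of the Additional Constraints

### A. A Channel for Each Subspace

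Every line is a partition subspace, so each subspace missing from (5) has dimension at least two. The next theorem shows that Theorem 1 becomes false if any one of them is left out of (4).

**Theorem 3.** Let $\mathcal V_0\subseteq\mathbb F_2^\ell$ be a subspace of dimension $d\ge2$, and put

$$
q=2^d,\qquad r=1-\frac{q-1}{qd}.
$$

There are a labeled constellation and a function $f\in\mathcal F$ such that, with $h_A=h_B=1$:

1. For every $\sigma>0$, no rate above $r$ is achievable for $f$, whatever the linear code, the cosets and the decoder.
2. As $\sigma\to0$, the ratio $I_{\mathcal V}/\dim\mathcal V$ tends to $r$ for $\mathcal V=\mathcal V_0$, and to a limit greater than $r$ for every other nonzero $\mathcal V$.

In particular, (5) is not a sufficient condition for achievability for any $\ell\ge3$.

*Proof.* Identify $\mathbb F_2^\ell$ linearly with $\mathbb F_q\times\mathbb F_2^{\ell-d}$ so that $\mathcal V_0=\mathbb F_q\times\{0\}$. Choose a bijection $\nu:\mathbb F_q\to\{0,\dots,q-1\}$ and an element $\omega\in\mathbb F_q\setminus\{0,1\}$. With $j=\sqrt{-1}$, define

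$$
\mathcal M(a,s)=3^{\nu(a)}+j\sum_{i=1}^{\ell-d}3^{i-1}s^i,\qquad f\big((a,s),(b,t)\big)=(a\oplus\omega b,\ s\oplus t).
$$

The map $\mathcal M$ is injective, and $f\in\mathcal F$ because $\omega\ne0$. The noiseless sum $Q=\mathcal M(a,s)+\mathcal M(b,t)$ involves no carries in base three. Its real part is therefore equivalent to the unordered pair $\{a,b\}$. Its imaginary part depends only on $(s,t)$ and determines $s\oplus t$.

*Part 1.* Fix a code with $\operatorname{rank}\mathbf G=K$ and a decoder with error probability $P_e$. Write the two label sequences as $(\underline a,\underline s)$ and $(\underline b,\underline t)$. Applying the identification to each column in (2) shows that these four sequences are independent. It also shows that $\underline a$ and $\underline b$ are uniform on cosets of the same code $\{\underline u\mathbf G\mid\underline u\in\mathbb F_q^K\}$, which has $q^K$ words. Consequently $\underline c=\underline a\oplus\underline b$ is independent of $\underline a$, and

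$$
H(\underline a\mid\underline c,\underline s,\underline t)=dK.
$$

Since $\underline a\oplus\omega\underline b=(1\oplus\omega)\underline a\oplus\omega\underline c$ and $\omega\ne1$, the pair $(\mathbf X_f,\underline c)$ determines $\underline a$. Fano's inequality and data processing give

$$
(1-P_e)dK-1\le I(\underline a;\underline Y\mid\underline c,\underline s,\underline t)\le H(\underline Q\mid\underline c,\underline s,\underline t)\le\sum_{n=1}^NH\big(\{a[n],b[n]\}\,\big|\,c[n]\big).
$$

If the $n$th column of $\mathbf G$ is zero, the $n$th term vanishes. Otherwise $(a[n],b[n])$ is uniform on $\mathbb F_q^2$. The unordered pair then has $q$ equally likely values when $c[n]=0$, and $q/2$ equally likely values for each nonzero $c[n]$. In that case the term equals $d-1+1/q=dr$. Hence

$$
P_e\ge1-\frac{rN}{K}-\frac1{dK}, \tag{7}
$$

which stays away from zero if $K/N\to R>r$.

*Part 2.* Now take independent uniform labels for one channel use. Given $Q$, the two orders of $\{a,b\}$ are equally likely. The corresponding values of $X$ differ by

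$$
\Delta=\big((1\oplus\omega)(a\oplus b),\,0\big),
$$

which is a function of $Q$ and is uniform on $\mathcal V_0$. Revealing $X\oplus\mathcal V$ leaves one bit of uncertainty if $\Delta\in\mathcal V\setminus\{0\}$, and none otherwise. Thus

$$
H(X\mid Q,X\oplus\mathcal V)=\frac{|\mathcal V\cap\mathcal V_0|-1}{q}.
$$

Replacing $Q$ by $Y=Q+W$ increases this entropy by an amount between $0$ and $H(Q|Y)$. Since $Q$ takes finitely many values, nearest-point detection and Fano's inequality show that $H(Q|Y)\to0$ as $\sigma\to0$. With $m=\dim\mathcal V$ and $k=\dim(\mathcal V\cap\mathcal V_0)$, equation (3) yields

$$
\lim_{\sigma\to0}\frac{I_{\mathcal V}}{\dim\mathcal V}=1-\frac{2^k-1}{qm}. \tag{8}
$$

If $k=0$, the limit is $1$. Otherwise

$$
\frac{2^k-1}{m}\le\frac{2^k-1}{k}\le\frac{2^d-1}{d},
$$

because the middle expression is the average of $1,2,\dots,2^{k-1}$ and increases strictly with $k$. Equality throughout holds exactly when $m=k=d$, that is, when $\mathcal V=\mathcal V_0$.

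For the last assertion, take $\mathcal V_0$ to be the plane (6). By Lemma 1 and part 2, the right side of (5) exceeds $r$ for small $\sigma>0$. Part 1 excludes every rate in between. ∎

### B. An Example with Three Levels

Let $\ell=3$, let $\mathcal V_0$ be the plane (6), and use the following constellation.

| $x$ | 000 | 011 | 101 | 110 | 111 | 100 | 010 | 001 |
|---|---|---|---|---|---|---|---|---|
| $\mathcal M(x)$ | $1$ | $3$ | $9$ | $27$ | $1+j$ | $3+j$ | $9+j$ | $27+j$ |

Let $\mathbf D_A$ be the identity and $\mathbf D_B$ a cyclic shift of the three levels. The shift fixes $111$ and acts on $\mathcal V_0\cong\mathbb F_4$ as multiplication by a primitive element, so this is the construction above.

By (8), the bound (5) tends to $3/4$ at high SNR. The bound (4) tends to $5/8$, which matches the converse. For instance, (5) admits $R=0.7$ at high SNR, but (7) shows that every sequence of codes of that rate has $\liminf P_e\ge3/28$.

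## VI. Concluding Remarks

Sorting message errors by column space reduces the coding theorem for MLC with a common linear code to a first-moment calculation. The result is the theorem of Hern and Narayanan for one or two levels, and its corrected form for three or more. Theorem 3 shows that each added constraint is needed on some Gaussian relay channel. We do not claim that (4) is optimal on every channel, since a relay may gain by decoding additional combinations [1], [5].

## Appendix: Proof of Theorem 1

### A. Additional Notation

For a nonzero subspace $\mathcal V$, define

$$
i_{\mathcal V}(x,y)=\log\frac{p(y|x)}{|\mathcal V|^{-1}\sum_{v\in\mathcal V}p(y|x\oplus v)}.
$$

Since $X$ is uniform, the denominator is the density of $Y$ given $X\in x\oplus\mathcal V$. Hence $i_{\mathcal V}(X,Y)$ has the finite mean $I_{\mathcal V}$.

### B. Analysis of Error Probability

Let $R$ satisfy (4) and put $K=\lceil NR\rceil$. Fill $\mathbf G$, $\mathbf\Lambda_A$ and $\mathbf\Lambda_B$ with independent fair bits. For any values of $\mathbf G$ and the messages, the coset matrices make $(\mathbf X_A,\mathbf X_B)$ uniform. The pairs $(X[n],Y[n])$ are therefore i.i.d. copies of $(X,Y)$, and they are jointly independent of $\mathbf G$.

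Write $g[n]$ for the $n$th column of $\mathbf G$. The decoder can err only if some nonzero $\mathbf E\in\mathbb F_2^{\ell\times K}$ satisfies

$$
L_{\mathbf E}:=\prod_{n=1}^N\frac{p\big(Y[n]\,\big|\,X[n]\oplus\mathbf Eg[n]\big)}{p\big(Y[n]\,\big|\,X[n]\big)}\ \ge\ 1.
$$

Call this event $Err$.

If $\mathbf E$ has column space $\mathcal V$, then $g\mapsto\mathbf Eg$ is a linear map onto $\mathcal V$. The vectors $\mathbf Eg[1],\dots,\mathbf Eg[N]$ are thus independent and uniform on $\mathcal V$. Averaging over $\mathbf G$ one factor at a time gives

$$
\mathbb E\big[L_{\mathbf E}\mid\mathbf X_f,\underline Y\big]=2^{-\sum_ni_{\mathcal V}(X[n],Y[n])}.
$$

At most $|\mathcal V|^K=2^{K\dim\mathcal V}$ matrices have column space $\mathcal V$, since each of the $K$ columns lies in $\mathcal V$. Apply Markov's inequality to the sum of their ratios $L_{\mathbf E}$, conditionally on $(\mathbf X_f,\underline Y)$. A union bound over $\mathcal V$ then gives

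$$
P(Err)\le\sum_{\mathcal V\ne\{0\}}\mathbb E\,\min\Big\{1,\ 2^{K\dim\mathcal V-\sum_ni_{\mathcal V}(X[n],Y[n])}\Big\}. \tag{9}
$$

By the law of large numbers, each exponent divided by $N$ converges in probability to $R\dim\mathcal V-I_{\mathcal V}<0$. Each minimum in (9) is bounded by one and tends to zero in probability, so its mean tends to zero. The number of subspaces does not depend on $N$, and hence $P(Err)\to0$.

### C. Selection of a Code

Declare a *failure* if $Err$ occurs or if two of the $2\ell$ row cosets coincide. The second event has probability at most $\binom{2\ell}{2}2^{K-N}$. This tends to zero, because (3) and (4) force $R<1$.

For large $N$, fix $(\mathbf G,\mathbf\Lambda_A,\mathbf\Lambda_B)$ whose conditional failure probability is at most the average, and in particular less than one. Its cosets are distinct. Moreover $\mathbf G$ has rank $K$, since otherwise some $\mathbf E\ne0$ would have $\mathbf E\mathbf G=0$ and $L_{\mathbf E}=1$, making failure certain. These codes have $K/N\to R$ and vanishing error probability. ∎
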